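\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand\cF{{\mathcal F}}
\newcommand\NC{{\mathcal{NC}}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\one{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\title{Avoider-Enforcer colourability games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $(1:b)$ Avoider-Enforcer game on the edges of $K_n$
in which Avoider has to keep his graph $k$-colourable. We prove that
its lower, upper and monotone threshold biases are all equal to
$\left(1+O\left(\frac{\ln\ln k}{\ln k}\right)\right)\frac{n}{2k\ln k}$,
uniformly for $k_0\le k\le n/(\ln n)^{102}$, where $k_0$ is an
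absolute constant. This is the value predicted by the random graph,
including the leading constant. For fixed $k$, the best previous
upper bound was $6n$. Avoider's strategy is built around a secret
random colouring, about which his moves reveal very little.
\end{abstract}

\section{Introduction}

Let $b$ be a positive integer and let $\cF$ be a family of subsets of
a finite set, called the \emph{board}. The $(1:b)$ Avoider-Enforcer
game $\cF$ is played by two players who take turns in claiming free
elements of the board, Avoider going first, until none is left.
Enforcer wins if Avoider ends up owning a member of $\cF$, and
otherwise Avoider wins. Two sets of rules are in use. Under the
\emph{strict} rules a move consists of exactly one element for
Avoider and exactly $b$ elements for Enforcer. Under the
\emph{monotone} rules, introduced by Hefetz, Krivelevich,
Stojakovi\'c and Szab\'o~\cite{HKSS10}, these numbers are only lower
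bounds. In both cases Enforcer takes all remaining elements when
there are fewer than $b$ of them.

The main question about such a game is how the winner depends on $b$.
In the monotone game there is an integer $f^{mon}_\cF$, the
\emph{monotone threshold bias}, such that Enforcer wins precisely for
$b\le f^{mon}_\cF$. In the strict game the winner may change several
times as $b$ grows, so two parameters are needed~\cite{HKS07}. The
\emph{lower threshold bias} $f^-_\cF$ is the largest $b$ such that
Enforcer wins with each of the biases $1,\dots,b$, and the
\emph{upper threshold bias} $f^+_\cF\ge f^-_\cF$ is the largest bias
with which he wins. The three thresholds need not have the same
order of magnitude. In the connectivity game on the edges of $K_n$,
for instance, the strict ones are linear in $n$ and the monotone one
is of order $n/\ln n$ (see \cite{HKSS10,HKS07}).

This paper is about the \emph{non-$k$-colourability game} $\NC_k$.
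Its board is $E(K_n)$, and Avoider loses if the chromatic number of
his graph exceeds $k$. The study of its threshold biases was begun by
Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS08}. For
fixed $k\ge3$ and large $n$ they proved that
\[
\frac{cn}{k\ln k}\le f^-_{\NC_k}\le f^+_{\NC_k}\le 2kn^{1+\frac1{2k-3}},
\]
where $c>0$ is an absolute constant, and they conjectured that the
two strict thresholds have the same order in $n$. Clemens,
Ehrenm\"uller, Person and Tran~\cite{CEPT} lowered the upper bound to
$200n\ln n$ under both sets of rules. Recently Forcan~\cite{For}
lowered it to $6n$, which confirms that conjecture. The last two
results are proved by keeping Avoider's graph a forest with at most
one additional edge, so they give the same bound for every $k\ge3$.
They leave a gap of order $k\ln k$, and do not show that more colours
help Avoider at all. By contrast, the threshold bias was shown to be
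of order $n/(k\ln k)$ for the Maker-Breaker version of the game
in~\cite{HKSS08}, and for the Waiter-Client and Client-Waiter
versions by Hefetz, Krivelevich and Tan~\cite{HKT}.

We close this gap and also determine the leading constant.

\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that for all integers $n\ge k\ge k_0$
with $k\le n/(\ln n)^{102}$, every
$f\in\{f^-_{\NC_k},f^+_{\NC_k},f^{mon}_{\NC_k}\}$ satisfies
\[
\frac{n}{2k\ln k}-3\ \le\ f\ \le\ \frac{n}{2k(\ln k-21\ln\ln k)}.
\]
\end{theorem}

In particular, the ratio of any two of the three thresholds tends to
$1$ as $k$ grows. Using Forcan's bound for $k<k_0$, we also see that
for large $n$ all three are $\Theta(n/(k\ln k))$, with absolute
implied constants, in the whole range $3\le k\le n/(\ln n)^{102}$.
The upper bound is the new part of Theorem~\ref{thm:main}. The lower
bound is a direct application of the potential criterion of Hefetz,
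Krivelevich and Szab\'o~\cite{HKS07}.

One may equally well fix the bias and ask for the chromatic number.
It is in this form that we prove the upper bound.

\begin{theorem}\label{thm:chi}
There is a constant $d_0$ such that the following holds whenever
$d=n/b\ge d_0$ and $b\ge(\ln d)^{100}$. Let $A$ be Avoider's final
graph in the strict or monotone $(1:b)$ game on $E(K_n)$.
\begin{enumerate}[(i)]
\item Claiming exactly one edge per move, Avoider can ensure that
\[
\chi(A)\le\frac{d}{2(\ln d-21\ln\ln d)}.
\]
\item Enforcer can ensure that $\chi(A)>\frac{d}{2\ln d}$.
\end{enumerate}
\end{theorem}

If both players moved at random, Avoider would obtain a random graph
of average degree about $d$. For large $d=o(n)$ such a graph
typically has chromatic number close to $d/(2\ln d)$, by a theorem of
\L uczak~\cite{Luc}; Achlioptas and Naor~\cite{AN} located it much
more precisely for fixed $d$. Thus optimal play and random play give
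asymptotically the same result, an agreement known as the
\emph{random graph intuition}.

Let us describe the proof of Theorem~\ref{thm:chi}~$(i)$. Avoider
selects about $d/(2\ln d)$ colour classes at random and tries not to
claim edges inside them. If Enforcer knew the classes, he would claim
the edges between them and leave only the others to Avoider. Each
edge that Avoider claims carries some information about the classes,
and Enforcer, by deciding which edges remain free, influences where
this information accumulates. Avoider therefore spreads his moves
evenly over the vertices, and he stops protecting a vertex once it
has given away almost $\ln d$ units of information. A second moment
argument then shows that, however Enforcer plays, three random
vertices of one class look to him like three independent random
vertices. We deduce that few vertices lose their protection, and that
the edges inside the classes are used up together with all the others.

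Several of the ingredients have precedents. Secret random choices
were used to prove the existence of winning strategies by Bednarska
and \L uczak~\cite{BL}. Playing at lightly loaded vertices, and
bounding the number of free edges by means of the number of heavily
loaded vertices when this is no longer possible, is a feature of
Avoider's strategy in the star game of Grzesik et al.~\cite{GMNNPS}.
For random graphs, with no adversary, the difficulty of detecting a
planted colouring is well studied; see e.g.\ \cite{BCE}. Banks,
Moore, Neeman and Netrapalli~\cite{BMNN} deduce from the second
moment of a likelihood ratio that the posterior distribution on a few
vertices is nearly uniform, and we follow the same principle.
Finally, colouring a small exceptional set by means of its sparseness
goes back to Shamir and Spencer~\cite{SS}.

Section~\ref{sec:prel} contains notation and two tail estimates.
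Avoider's strategy is described and analysed in
Section~\ref{sec:avoider}, and Enforcer's in
Section~\ref{sec:enforcer}. Section~\ref{sec:remarks} lists what
remains open.

\section{Preliminaries}\label{sec:prel}

We write $V=V(K_n)$. An edge is \emph{free} until one of the players
claims it, and it lies \emph{inside} a set if both of its endpoints
belong to that set. A \emph{round} is a move of Avoider together with
Enforcer's reply, and $F_t$ is the set of free edges at the start of
round $t$. We put $(j)_3=j(j-1)(j-2)$. The \emph{distance} between
two probability distributions is their total variation distance. All
constants implied by the $O$-notation are absolute. We use without
comment inequalities that hold once $d$ exceeds an absolute constant.
The exponents in our statements were chosen for convenience.

\begin{fact}\label{fact:hyp}
Let $Y$ be the size of the intersection of two independent uniformly
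random $a$-subsets of an $\ell$-set, and let $\mu\ge a^2/\ell$. Then
\begin{enumerate}[$(i)$]
\item $\PP(Y\ge i)\le(e\mu/i)^i$ for every positive integer $i$;
\item $\PP(Y\ge(1+\theta)\mu)\le e^{-\theta^2\mu/3}$ for every
$0<\theta\le1$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $\PP(Y\ge i)\le\E\binom Yi\le\binom ai(a/\ell)^i\le\mu^i/i!$,
which gives $(i)$. Since $\E Y\le\mu$, part $(ii)$ is the Chernoff
bound for the hypergeometric distribution
(\cite{JLR}, Theorems~2.1 and~2.10).
\end{proof}

\begin{fact}\label{fact:adaptive}
Let $I_1,\dots,I_N$ be indicator variables adapted to a filtration,
and let $p_t$ be the conditional probability of $I_t=1$ given the
past. If $\sum_tp_t\le\sigma$ always holds, then
$\PP(\sum_tI_t\ge a)\le(e\sigma/a)^a$ for every $a>\sigma>0$.
\end{fact}

\begin{proof}
For $z>1$ the products $\prod_{t'\le t}z^{I_{t'}}e^{-(z-1)p_{t'}}$
form a supermartingale, so $\E z^{\sum_tI_t}\le e^{(z-1)\sigma}$.
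Take $z=a/\sigma$ and apply Markov's inequality.
\end{proof}

\section{Avoider's strategy}\label{sec:avoider}

Here we prove Theorem~\ref{thm:chi}~$(i)$ and deduce the upper bound
in Theorem~\ref{thm:main}. To treat both sets of rules at once, we
consider the game in which Avoider claims exactly one edge per move
and Enforcer claims at least $b$ (or all that remain). Fix a
deterministic strategy of Enforcer. We give a randomized strategy
with which Avoider achieves his goal with positive probability. It
follows that Enforcer has no winning strategy. As the game is finite
and has perfect information, Avoider then has one.

Let $L=\ln d$, so that $b\ge L^{100}$, and put
\begin{gather*}
\varepsilon=L^{-2},\qquad \eta=L^{-4},\qquad \delta=L^{-9},\qquad
\Lambda=L-20\ln L,\\
D=\left(\tfrac12+2\varepsilon\right)d,\qquad
s=\left\lfloor\frac{(1-\varepsilon)\Lambda n}{D}\right\rfloor,\qquad
m=\left\lfloor\frac{(1-\eta)n}{s}\right\rfloor .
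\end{gather*}
Then
\begin{equation}\label{eq:s}
s=(2-O(\varepsilon))\Lambda b,\qquad bL\le s\le2bL,\qquad
\frac{s}{\delta n}\le\frac{2L^{10}}d\le\frac\varepsilon4 .
\end{equation}

Before the game Avoider chooses a uniformly random ordered partition
$V=S_1\cup\dots\cup S_m\cup U$ with $|S_1|=\dots=|S_m|=s$. We call
$S_1,\dots,S_m$ the \emph{classes}. Note that
$\eta n\le|U|\le\eta n+s\le\frac32\eta n$.

He also fixes, independently of the classes, an orientation of $K_n$
in which all out-degrees are at most $n/2$. At any moment, $N(v)$
denotes the set of heads of the free edges with tail $v$, and $v$ is
\emph{open} if $|N(v)|\ge\delta n$. Every vertex $v$ has an integer
\emph{counter} $\gamma(v)$, initially $0$. Whenever either player
claims an edge with tail $v$, the counter $\gamma(v)$ is replaced by
$\max\{\gamma(v)-1,0\}$. Every ordered pair $(v,u)\in V^2$ has a
\emph{load} $W(v,u)$, initially $0$, and we write
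$W(v,X)=\sum_{u\in X}W(v,u)$.

Avoider starts in Stage~I. He passes to Stage~II, for the rest of the
game, at the start of the first round in which there is no open
vertex with counter at most $\varepsilon n$. In round $t$ he plays as
follows.

\begin{description}
\item[Stage I:] Let $v_t$ be an open vertex with the smallest
counter, ties being broken by a fixed order of $V$. We call $v_t$ the
\emph{centre} of the round and put $N_t=N(v_t)$. Avoider adds $b$ to
$\gamma(v_t)$, and adds $1/|N_t|$ to $W(v_t,u)$ for every $u\in N_t$.
Let $W_t$ denote the resulting loads. If $v_t$ lies in a class $S_i$
and $W_t(v_t,S_i)\le\Lambda$, he picks $u_t$ uniformly at random from
$N_t\setminus S_i$. Otherwise he picks $u_t$ uniformly at random from
$N_t$. He claims the edge $v_tu_t$.
\item[Stage II:] Avoider claims a uniformly random free edge.
\end{description}

The strategy can be followed because $|N_t|\ge\delta n>s$. Let $H$
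denote the \emph{history} of Stage~I, that is, the sequence of moves
of both players in that stage. The first $t-1$ rounds determine
whether round $t$ belongs to Stage~I, and if it does, they determine
$v_t$, $N_t$ and $W_t$. The classes are consulted only for the choice
of $u_t$. From now on $W$ denotes the loads at the end of Stage~I,
which are a function of $H$.

\subsection{The course of Stage I}

Call a round $t$ of Stage~I \emph{thin} if $|N_t|<\varepsilon n$.

\begin{lemma}\label{lem:course}
The following statements hold however the vertices $u_t\in N_t$ are
chosen.
\begin{enumerate}[(i)]
\item Every vertex is the centre of at most $D$ rounds, and of at
most $3\varepsilon d$ thin rounds.
\item $W(v,V)\le D$ and $W(v,u)\le1/(\delta b)$ for all $u,v\in V$.
\item At most $2L^{-7}n^2$ edges are free at the end of Stage~I.
\end{enumerate}
\end{lemma}

\begin{proof}
A counter always lies between $0$ and
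$\varepsilon n+b\le2\varepsilon n$. If $|N(v)|=a$ at the start of
some round, then from that moment on $\gamma(v)$ is decreased at most
$a$ times, so $v$ is the centre at most $(a+2\varepsilon n)/b$ times.
Taking $a\le n/2$ and $a<\varepsilon n$ gives $(i)$. A round with
centre $v$ adds $1$ to $W(v,V)$ and at most $1/(\delta n)$ to
$W(v,u)$. As $D\le d$, this gives $(ii)$.

For $(iii)$ we may assume that some edge is free at the end of
Stage~I. Then at least $b$ edges are claimed in each of its rounds,
and there are at most $n^2/(2b)$ such rounds. Call a claimed edge
\emph{spare} if its tail was not open at the start of the round in
which it was claimed. A vertex that is not open is the tail of fewer
than $\delta n$ free edges, so there are at most $\delta n^2$ spare
edges altogether.

Let $\Phi=\sum_v\gamma(v)^2$. Consider a round whose centre has
counter $x\le\varepsilon n$ at its start. Adding $b$ to this counter
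increases $\Phi$ by $2bx+b^2$, and claiming an edge never increases
$\Phi$. Suppose that $z$ of the first $b$ edges claimed in this round
are spare. The tail of each of the other $b-z$ edges had counter at
least $x$ at the start of the round, and so has a counter
$y\ge x-b+1$ just before the edge is claimed. Claiming the edge
decreases $\Phi$ by at least $2y-1\ge2x-2b$; this is also true when
$y=0$. Over the whole round, $\Phi$ therefore increases by at most
\[
2bx+b^2-(b-z)(2x-2b)\le3b^2+2z\varepsilon n .
\]
Hence at the end of Stage~I we have
$\Phi\le\frac32bn^2+2\varepsilon\delta n^3\le3\varepsilon\delta n^3$.
At that moment every open vertex has counter greater than
$\varepsilon n$, so at most $3\delta n/\varepsilon$ vertices are
open. The number of free edges is thus at most
\[
\delta n^2+\frac{3\delta n}{\varepsilon}\cdot\frac n2
\le\frac{2\delta}{\varepsilon}n^2=2L^{-7}n^2. \qedhere
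\]
\end{proof}

\subsection{The classes remain hidden}

We first show that little can be learned about one class, even by an
observer who is told all the others. Let $R_i=S_i\cup U$, and let
$G_i=(H,(S_{i'})_{i'\ne i})$ be the data available to this observer.
Note that $G_i$ determines $R_i$. By \emph{sampling} vertices from
some sets we mean choosing them uniformly and independently, given
$H$ and the partition.

\begin{lemma}\label{lem:one}
Let $x_1,x_2,x_3$ be sampled from $S_i$ and let $y_1,y_2,y_3$ be
sampled from $R_i$. The distributions of $(G_i,x_1,x_2,x_3)$ and
$(G_i,y_1,y_2,y_3)$ are at distance at most $2L^{-40}$.
\end{lemma}

\begin{proof}
It suffices to prove this conditionally on the classes other than
$S_i$, so fix these classes. Write $R=R_i$ and $r=|R|\ge\eta n$. Now
$S_i$ is a uniformly random $s$-subset of $R$.

For an $s$-set $S\subseteq R$ let $P_S$ be the distribution of $H$
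given $S_i=S$. Let $Q$ be the distribution of $H$ when Avoider picks
$u_t$ uniformly from $N_t$ whenever $v_t\in R$, and otherwise follows
his strategy; Enforcer's strategy is unchanged. Put
$B_t(S)=N_t\cap S$ if $v_t\in S$ and $W_t(v_t,S)\le\Lambda$, and
$B_t(S)=\emptyset$ otherwise. Let $a_t(S)=|B_t(S)|/|N_t|$, which is
at most $\varepsilon/4$ by \eqref{eq:s}. Comparing the two processes
round by round, we see that $P_S$ has density
\[
M_S=\prod_t\frac{\one[u_t\notin B_t(S)]}{1-a_t(S)}
\]
with respect to $Q$, the product being taken over the rounds of
Stage~I. In particular, $\E_QM_S=1$. Define
\[
\varphi(j)=\min\left\{(\Lambda+1)j,\ \frac{2j^2}{\delta b}\right\}.
\]

\begin{claim}\label{clm:pair}
$\E_Q[M_SM_{S'}]\le e^{\varphi(|S\cap S'|)}$ for all $s$-sets
$S,S'\subseteq R$.
\end{claim}

\begin{proof}
Let $c_t=|B_t(S)\cap B_t(S')|/|N_t|$, and let $\rho_t$ be the factor
contributed to $M_SM_{S'}$ by round $t$. If $v_t\notin R$, then
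$\rho_t=1$ and $c_t=0$. If $v_t\in R$, then, with $a=a_t(S)$ and
$a'=a_t(S')$, the expectation of $\rho_t$ under $Q$ given the earlier
rounds is
\[
\frac{1-a-a'+c_t}{(1-a)(1-a')}\le1+\frac{c_t}{(1-a)(1-a')}
\le e^{(1+\varepsilon)c_t}.
\]
Since $c_t$ is determined by the earlier rounds, the products
$\prod_{t'\le t}\rho_{t'}e^{-(1+\varepsilon)c_{t'}}$, kept constant
after the end of Stage~I, form a supermartingale under $Q$. Thus
\begin{equation}\label{eq:super}
\E_Q\left[M_SM_{S'}e^{-(1+\varepsilon)\sum_tc_t}\right]\le1 .
\end{equation}

Let $J=S\cap S'$. If $c_t>0$, then $v_t\in J$,
$W_t(v_t,S)\le\Lambda$ and $c_t=|N_t\cap J|/|N_t|$. Fix $v\in J$, and
let $t$ be the last round with centre $v$ and $c_t>0$, if there is
one. The rounds with centre $v$ contribute at most $W_t(v,J)$ to the
sum in \eqref{eq:super}. This is at most $\Lambda$, and by
Lemma~\ref{lem:course}~$(ii)$ it is also at most $|J|/(\delta b)$.
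Since $(1+\varepsilon)\Lambda\le\Lambda+1$, we get
$(1+\varepsilon)\sum_tc_t\le\varphi(|J|)$ for every history, and the
claim follows.
\end{proof}

From now on $S$ and $S'$ are independent uniformly random $s$-subsets
of $R$, and the symbols $\E_S$ and $\E_{S,S'}$ denote averages over
them with the history held fixed. Let $\E_x$ denote the average over
all ordered triples $x$ of distinct vertices of $R$. Define the
following functions of the history:
\[
Z=\E_SM_S,\qquad Z_x=\E_S[M_S\mid x\subseteq S],\qquad
\Delta=\E_x(Z_x-Z)^2 .
\]
Then $\E_xZ_x=Z$ and $\E_QZ=1$. If a triple of distinct vertices is
chosen uniformly from $S_i$, the probability of seeing the history
$h$ and the triple $x$ is $Q(h)Z_x(h)/(r)_3$. If the triple is chosen
from $R$, this probability is $Q(h)Z(h)/(r)_3$. The distance between
these two distributions is
$\frac12\E_Q\E_x|Z_x-Z|\le\frac12\E_Q\sqrt\Delta$. Allowing repeated
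vertices moves each of them by at most $3/s\le3L^{-100}$. Hence it is
enough to prove that
\begin{equation}\label{eq:goal}
\E_Q\sqrt\Delta\le3L^{-40}.
\end{equation}

Let $\xi(j)=(j)_3(r)_3/(s)_3^2$. A given triple lies in $S$ with
probability $(s)_3/(r)_3$, so expanding $\E_xZ_x^2$ gives
\begin{equation}\label{eq:Delta}
\Delta=\E_{S,S'}\left[M_SM_{S'}\,\xi(|S\cap S'|)\right]-Z^2 .
\end{equation}
Let $K=3+Y$, where $Y$ is the size of the intersection of two
independent random $(s-3)$-subsets of an $(r-3)$-set. Thus $K$ is
distributed as $|S\cap S'|$ conditioned on a given triple lying in
both sets. Summing over the triples, we find that for every function
$g$,
\begin{equation}\label{eq:bias}
\E_{S,S'}\left[\xi(|S\cap S'|)\,g(|S\cap S'|)\right]=\E g(K).
\end{equation}
Let $\mu=s^2/r\ge(s-3)^2/(r-3)$, and let
$\varphi_0=\mu L^{16}/d+L^{-88}$.

\begin{claim}\label{clm:tail}
For every real $a$ we have
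$\E\left[e^{\varphi(K)}\one[K>a]\right]\le e^{\varphi_0}\PP(K>a)+1/d$.
\end{claim}

\begin{proof}
By \eqref{eq:s},
\begin{equation}\label{eq:mu}
\frac{\mu}{\delta b}\le\frac{4b^2L^2}{\eta n\delta b}=\frac{4L^{15}}d .
\end{equation}
Let $j_0=100(\mu+L)$. For $j<j_0$, it follows from \eqref{eq:mu} and
$b\ge L^{100}$ that
\[
\varphi(j)\le\frac{4\cdot10^4(\mu^2+L^2)}{\delta b}\le\varphi_0 .
\]
As $\sum_{j\ge j_0}e^{-j}\le1/d$, it remains to show that
$\PP(K=j)e^{\varphi(j)}\le e^{-j}$ for every integer $j\ge j_0$. For
such $j$, Fact~\ref{fact:hyp}~$(i)$ gives
\[
\PP(K=j)\le\left(\frac{e\mu}{j-3}\right)^{j-3}
\le\left(\frac{3\mu}j\right)^{j-3}.
\]
If $j\le\delta b$, then $\varphi(j)\le2j$, and
$(3/100)^{j-3}e^{2j}\le e^{-j}$. If $j>\delta b$, then
$3\mu/j\le L^{16}/d$ by \eqref{eq:mu}. Using
$e^{\Lambda+1}=edL^{-20}$ and $d^3\le e^j$, we obtain
\[
\PP(K=j)e^{\varphi(j)}\le d^3\left(\frac{L^{16}}d\right)^j
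\left(\frac{ed}{L^{20}}\right)^j\le\left(\frac{e^2}{L^4}\right)^j
\le e^{-j}. \qedhere
\]
\end{proof}

We now prove \eqref{eq:goal}, distinguishing two cases. Put
$\tau=L^{-80}$.

Suppose first that $\mu\le\sqrt d$. Then $\varphi_0\le2L^{-88}$.
Since $\E_QZ^2\ge1$, the two claims together with \eqref{eq:Delta}
and \eqref{eq:bias} give
\[
\E_Q\Delta\le\E e^{\varphi(K)}-1\le e^{\varphi_0}+\frac1d-1\le\tau,
\]
and \eqref{eq:goal} follows from Jensen's inequality.

Suppose now that $\mu>\sqrt d$. For $j\le(1+\tau)\mu$ we have
\[
\xi(j)\le\frac{j^3r^3}{(s-2)^6}\le(1+\tau)^3\left(\frac s{s-2}\right)^6
\le1+4\tau .
\]
Since $\E_{S,S'}[M_SM_{S'}]=Z^2$, it follows from \eqref{eq:Delta}
that $\Delta\le4\tau Z^2+\Gamma$, where $\Gamma\ge0$ is the
contribution of the pairs with $|S\cap S'|>(1+\tau)\mu$ to the
expectation in \eqref{eq:Delta}. As $\tau\mu/2\ge3$, the event
$K>(1+\tau)\mu$ implies $Y>(1+\tau/2)\mu$. By the two claims,
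\eqref{eq:bias} and Fact~\ref{fact:hyp}~$(ii)$,
\[
\E_Q\Gamma\le\exp\left(\frac{\mu L^{16}}d+L^{-88}-\frac{\tau^2\mu}{12}\right)
+\frac1d\le\frac2d .
\]
Therefore
$\E_Q\sqrt\Delta\le2\sqrt\tau\,\E_QZ+\sqrt{\E_Q\Gamma}\le3L^{-40}$,
as required.
\end{proof}

Lemma~\ref{lem:one} says that every class looks like $U$. Since the
classes and $U$ together cover $V$, it follows that every class also
looks like $V$. To make this precise, let $[X_1,X_2,X_3]$ denote the
distribution of $(H,x_1,x_2,x_3)$, where $x_\ell$ is sampled from
$X_\ell$.

\begin{lemma}\label{lem:hidden}
For every $i$, the distance between $[S_i,S_i,S_i]$ and $[V,V,V]$ is
at most $L^{-39}$.
\end{lemma}

\begin{proof}
We write $\approx$ between distributions at distance $O(L^{-40})$.
Exchanging $R_i$ and $U$ in one coordinate moves a distribution by at
most $s/|R_i|\le2L^5/d$. So Lemma~\ref{lem:one} gives
\[
[S_i,S_i,S_i]\approx[R_i,R_i,R_i]\approx[U,U,U].
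\]

Next, suppose that each of $X_2,X_3$ is either $R_i$ or a class other
than $S_i$. These sets are determined by $G_i$. In
Lemma~\ref{lem:one} we may therefore discard the last two vertices
and sample new ones from $X_2$ and $X_3$ without increasing the
distance. This gives $[S_i,X_2,X_3]\approx[R_i,X_2,X_3]$. Replacing
every occurrence of $R_i$ by $U$, we conclude that
\begin{equation}\label{eq:swap}
[S_i,X_2,X_3]\approx[U,X_2,X_3]
\end{equation}
whenever each of $X_2,X_3$ is either $U$ or a class other than $S_i$.
This holds for every $i$, and likewise in the other two coordinates.

The sizes of the parts $S_1,\dots,S_m,U$ are not random. Hence
$[V,V,V]$ is the convex combination of the distributions
$[X_1,X_2,X_3]$, over all triples of parts, with weights
$|X_1||X_2||X_3|/n^3$. The triples in which some class is repeated
have total weight at most $3s/n\le6L/d$. For any other triple, at
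most three applications of \eqref{eq:swap} give
$[X_1,X_2,X_3]\approx[U,U,U]$. Thus
$[V,V,V]\approx[U,U,U]\approx[S_i,S_i,S_i]$.
\end{proof}

\subsection{Colouring Avoider's graph}

In the next two lemmas we use the following consequence of the fact
that $|F_t|$ drops by more than $b$ from each round to the next.

\begin{observation}\label{obs:harmonic}
For every positive integer $j\le n$, there are at most $j$ rounds
with $|F_t|<jb$, and
\[
\sum_{t:\,|F_t|\ge jb}\frac1{|F_t|}\le\frac{1+\ln(nd/j)}b .
\]
\end{observation}

\begin{proof}
The numbers $\lfloor|F_t|/b\rfloor$ are distinct integers between $0$
and $nd$. This gives the first statement, and shows that the sum is
at most $\frac1b\sum_{j\le\ell\le nd}\frac1\ell$.
\end{proof}

Call a vertex $v\in S_i$ \emph{overloaded} if $W(v,S_i)>\Lambda$. Let
$T$ consist of $U$, the overloaded vertices, and the tails of the
edges inside classes that Avoider claims in Stage~II. If he claims an
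edge inside a class in Stage~I, then its tail is overloaded.
Consequently every set $S_i\setminus T$ is independent in his final
graph $A$.

\begin{lemma}\label{lem:small}
With probability at least $1-34/L$ we have $|T|\le2\eta n$.
\end{lemma}

\begin{proof}
We begin with the overloaded vertices. Let $w_v=W(v,V)/n$, and
consider the function
\[
g(H,x_1,x_2,x_3)=\bigl(W(x_1,x_2)-w_{x_1}\bigr)\bigl(W(x_1,x_3)-w_{x_1}\bigr).
\]
Its expectation under $[V,V,V]$ is $0$, and $|g|\le(\delta b)^{-2}$
by Lemma~\ref{lem:course}~$(ii)$. By Lemma~\ref{lem:hidden}, its
expectation under $[S_i,S_i,S_i]$ satisfies
\[
\E\left[\frac1s\sum_{v\in S_i}\left(\frac{W(v,S_i)}s-w_v\right)^2\right]
\le\frac{2L^{-39}}{(\delta b)^2}.
\]
If $v\in S_i$ is overloaded, then by Lemma~\ref{lem:course}~$(ii)$
and the definition of $s$,
\[
\frac{W(v,S_i)}s-w_v>\frac\Lambda s-\frac Dn\ge\frac{\varepsilon D}n
\ge\frac{\varepsilon}{2b}.
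\]
So the expected number of overloaded vertices is at most
$8L^{-39}(\varepsilon\delta)^{-2}n=8L^{-17}n$.

Next, let $N^*$ be the number of edges inside classes that are free
at the end of Stage~I. By Lemma~\ref{lem:course}~$(iii)$, the event
that $x_1x_2$ is a free edge at that moment has probability at most
$4L^{-7}$ under $[V,V,V]$. By Lemma~\ref{lem:hidden} it has
probability at most $5L^{-7}$ under $[S_i,S_i,S_i]$. Therefore
\[
\E N^*\le m\cdot\frac{s^2}2\cdot5L^{-7}\le5L^{-6}nb .
\]
In a round $t$ of Stage~II, Avoider claims an edge inside a class
with conditional probability at most $N^*/|F_t|$. By
Observation~\ref{obs:harmonic} with $j=b$, the expected number of
such edges is at most
\[
b+\frac{1+2L}b\,\E N^*\le16L^{-5}n .
\]
Altogether $\E|T\setminus U|\le17L^{-5}n$. By Markov's inequality,
$|T\setminus U|>\eta n/2$ with probability at most $34/L$. Since
$|U|\le\frac32\eta n$, the lemma follows.
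\end{proof}

\begin{lemma}\label{lem:sparse}
With probability at least $1-2/d$, every set $X\subseteq V$ with
$|X|\le2\eta n$ spans at most $54\varepsilon d|X|$ edges of $A$.
\end{lemma}

\begin{proof}
Fix $X$, let $j=|X|\ge1$, and let $y=j/n\le2L^{-4}$. Avoider claims
at most $3\varepsilon dj$ edges inside $X$ in thin rounds, by
Lemma~\ref{lem:course}~$(i)$, and at most $j\le\varepsilon dj$ edges
in the rounds of Stage~II with $|F_t|<jb$. It suffices to show that
the other rounds are unlikely to contribute $50\varepsilon dj$ edges
inside $X$.

For each of these rounds, consider the probability that Avoider's
edge lies inside $X$, given the classes and the earlier rounds. In a
round of Stage~I that is not thin, it is $0$ if $v_t\notin X$, and at
most $j/(\varepsilon n-s)\le2L^2y$ otherwise. At most $dj$ rounds
have their centre in $X$. In a round of Stage~II the probability is
at most $j^2/(2|F_t|)$. By Observation~\ref{obs:harmonic}, these
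probabilities always add up to at most
\[
djy\left(2L^2+\frac{1+L+\ln(1/y)}2\right)
\le dj\sqrt y\left(3L^2\sqrt y+\frac{\sqrt y\ln(1/y)}2\right)
\le5dj\sqrt y .
\]
Here we used $L^2\sqrt y\le\sqrt2$ and $\sqrt y\ln(1/y)\le2/e$. By
Fact~\ref{fact:adaptive} and $yL^4/10\le1/5$, these rounds contribute
at least $50\varepsilon dj$ edges with probability at most
\[
\left(\frac{eL^2\sqrt y}{10}\right)^{50\varepsilon dj}
\le\left(\frac{yL^4}{10}\right)^{25\varepsilon dj}
\le\left(yL^4\,5^{1-25\varepsilon d}\right)^j .
\]
There are at most $(e/y)^j$ sets of size $j$, and
$eL^45^{1-25\varepsilon d}\le1/d$. So the probability that some set
violates the assertion is at most $\sum_{j\ge1}d^{-j}\le2/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}~$(i)$]
With positive probability the conclusions of Lemmas~\ref{lem:small}
and~\ref{lem:sparse} both hold. In that case every nonempty subgraph
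of $A[T]$ has a vertex of degree at most $108\varepsilon d$, and so
$\chi(A[T])\le108\varepsilon d+1$. Use one further colour for each
set $S_i\setminus T$. By \eqref{eq:s},
\[
\chi(A)\le\frac ns+108\varepsilon d+1=\frac d{2\Lambda}+O\left(\frac d{L^2}\right)
\le\frac d{2\Lambda}+\frac{d\ln L}{2L^2}\le\frac d{2(\Lambda-\ln L)} .
\]
As $\Lambda-\ln L=\ln d-21\ln\ln d$, this is the required bound.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $d^*=2k(\ln k-21\ln\ln k)$, $b=\lceil n/d^*\rceil$ and $d=n/b$.
The assumption on $k$ gives $n/d^*\ge(\ln n)^{100}$. Hence
$b\ge(\ln d)^{100}$ and $k\le d^*/2\le d\le d^*$. The function
$\ln x-21\ln\ln x$ is increasing for large $x$, so if $k_0$ is large
enough, Theorem~\ref{thm:chi}~$(i)$ provides a strategy that ensures
\[
\chi(A)\le\frac{d^*}{2(\ln k-21\ln\ln k)}=k .
\]
This strategy claims exactly one edge per move and succeeds whenever
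Enforcer claims at least $b$. It therefore wins the $(1:b')$ game for
every $b'\ge b$, under both sets of rules. Thus all three thresholds
are at most $b-1\le n/d^*$.
\end{proof}

\section{Enforcer's strategy}\label{sec:enforcer}

Both lower bounds come from the next lemma. Its proof is the
potential argument of~\cite{HKS07} with the roles of the players
exchanged, and we include it for completeness.

\begin{lemma}\label{lem:enforcer}
If $k\ge3$ and $b+1\le\frac{n-k}{2k\ln k}$, then Enforcer wins the
$(1:b)$ game $\NC_k$ under both sets of rules.
\end{lemma}

\begin{proof}
Fix a vertex, and consider the $k^{n-1}$ colourings
$\sigma:V\to\{1,\dots,k\}$ that give it colour $1$. The \emph{weight}
of $\sigma$ is $0$ if Avoider owns an edge that is monochromatic
under $\sigma$. Otherwise it is $(1+1/b)^{-a}$, where $a$ is the
number of free monochromatic edges. Let $\Psi$ be the total weight,
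and for a free edge $uv$ let $\psi(uv)$ be the total weight of the
colourings with $\sigma(u)=\sigma(v)$. By convexity, every colouring
has at least $n(n-k)/(2k)$ monochromatic edges. Since
$\ln(1+1/b)\ge1/(b+1)$, initially
\[
\Psi\le k^{n-1}\exp\left(-\frac{n(n-k)}{2k(b+1)}\right)\le\frac1k .
\]

In each move Enforcer claims $b$ edges one at a time (fewer if the
board runs out), always taking a free edge $uv$ with $\psi(uv)$
minimal. Such a step increases $\Psi$ by $\psi(uv)/b\le\Psi/b$ and
decreases no weight. So if some edge $u'v'$ is still free after his
move, the move has increased $\Psi$ by at most the current value of
$\psi(u'v')$. When Avoider claims $u'v'$ he decreases $\Psi$ by
exactly this amount, and any further edges he claims cannot increase
$\Psi$. It follows that $\Psi\le1/k$ after every move of Avoider, and
that $\Psi\le(1+1/b)^b/k<1$ when the game ends. If Avoider's final
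graph were $k$-colourable, then one of our colourings would be proper
and would have weight $1$, a contradiction.
\end{proof}

By Lemma~\ref{lem:enforcer}, all three thresholds are at least
$\left\lfloor\frac{n-k}{2k\ln k}\right\rfloor-1\ge\frac n{2k\ln k}-3$.
This completes the proof of Theorem~\ref{thm:main}.

To prove Theorem~\ref{thm:chi}~$(ii)$, let $L=\ln d$ and
$k=\lfloor d/(2L)\rfloor$. Then $\ln k\le L-2$, and since $b\ge L$,
\[
(b+1)\cdot2k\ln k+k\le(b+1)d\left(1-\frac2L\right)+d
\le n-\frac{2n}L+2d\le n .
\]
So Lemma~\ref{lem:enforcer} applies, and Enforcer can ensure that
$\chi(A)\ge k+1>d/(2L)$.

\section{Concluding remarks and open problems}\label{sec:remarks}

Theorem~\ref{thm:main} is asymptotic in $k$. It does not determine,
for any single $k$, the limits of $f^-_{\NC_k}/n$, $f^+_{\NC_k}/n$
and $f^{mon}_{\NC_k}/n$, nor does it show that these limits exist. We
also do not know whether the relative error $O(\ln\ln k/\ln k)$ can
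be replaced by $O(1/k)$, as it can for the random graph~\cite{AN}.

Our analysis of Avoider's strategy needs a bias that is at least
polylogarithmic in $d$, so constant biases are not covered. It is
natural to ask whether for every fixed $b$ Avoider can keep his
chromatic number below $(1+o(1))\frac{n\ln(1+1/b)}{2\ln n}$, the
value given by random play.

Finally, the randomized strategy of Section~\ref{sec:avoider} is easy
to carry out, and against every fixed strategy of Enforcer it
succeeds with probability $1-O(1/\ln d)$. The deterministic winning
strategy whose existence it implies is not explicit. Is there one
whose moves can be computed in polynomial time?

\end{document}
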